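# Competition of Branches with Parents and Daughters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a model of branch competition in which a branch pair may be removed by its parent as well as by its daughters. The solvable model of Hastings is a special case. Parent interaction correlates the branch points, but their ages remain Markovian along the tree, and the hierarchy of correlation functions closes exactly. For every bare exponent $0<\nu<1$ and every tip-splitting rate, the survival probability is shown to lie between two multiples of $1/t$. At weak coupling we prove convergence to a fixed point, which we compute. The fractal dimension of almost every cluster is then the root of an explicit series, and its expansion in $1-\nu$ converges. For the original model the dimension is given by a Lambert function, which corrects the earlier equation beyond first order.

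---

Laplacian growth [1,2] builds fractals from branches that are created by tip splitting and lost by screening. In the $4-\eta$ expansion of the dielectric breakdown model (DBM) [3], an isolated branch pair lives for a time $t$ with probability $t^{-\nu}$, and interactions between pairs are argued to restore the critical law $1/t$. Hastings [4] isolated this mechanism in a solvable model, where a pair is removed when a daughter on its weaker side reaches a fraction $x$ of its age. He found the $1/t$ solution, its complex correction exponents, and the fractal dimension to first order in $1-\nu$.

That solution relies on the independence of the branch points along a branch. It therefore excludes the action of a parent on its daughter, which Ref. [4] reports to be numerically the strongest interaction in the DBM and treats only by a scaling argument. The branched growth model (BGM) [5] also omits it. We know of no later solution that includes it.

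Here we include parents and daughters on both sides of each branch point. The starting point is that a surviving point decouples its surroundings. This idea is known as the separation effect in one-dimensional coalescence [6], and related Markov closures occur in shock clustering [7]. On a growing tree it gives a closed equation, from which we derive criticality at all couplings and the dimension to all orders.

*A Model with Parent Interaction —* The cluster is a binary tree, started from one tip at time zero. Each tip splits at rate $g$, creating a branch point with a weaker side ($\sigma=-$) and a stronger side ($\sigma=+$). Removing a branch point deletes its weaker side and attaches its stronger side to its parent. A point of age $a$ is removed spontaneously at the bare rate $\beta_0(a)$, equal to $\nu/a$ for $a>1$ and zero otherwise. We take $0<\nu<1$ and write $\epsilon=1-\nu$.

The next branch point on side $\sigma$ of a given point is its daughter on that side. The ratio of the daughter's age to the parent's grows with time, and when it reaches $x_\sigma$ the two *collide*. The parent is then removed with probability $q_\sigma$, and the daughter with probability $p_\sigma=1-q_\sigma$. A removal only lowers the ratios between neighbors, so they never exceed $x_\sigma$.

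We allow $0<x_-<1$ and $0<x_+\le1$, where $x_+=1$ switches off collisions on the stronger side. The model of Ref. [4] is $x_-=x$, $q_-=1$, $x_+=1$. Define

$$c_\sigma=\frac{1-x_\sigma}{x_\sigma},\qquad \kappa=q_-c_-+q_+c_++p_+(1-x_+). \tag{1}$$

We assume $\kappa>0$, which excludes only the case $x_+=1$, $q_-=0$.

The *spine* of a side is the chain that starts at the daughter and follows stronger sides to a tip. The *trunk* is the spine that starts at the seed. We treat it as a side $\sigma=0$ of an immortal point born at time zero, with $x_0=1$ and $q_0=0$.

Let $s(t_0,b)$ be the probability that a point born on the trunk at time $t_0$ reaches age $b$. The stationary survival probability $s(b)$ is any limit point of its average over $0<t_0<T$ as $T\to\infty$. The mass is the total length grown, as in Ref. [4]. It equals $M(t)=\int_0^tN(t')\,dt'$, where $N$ is the number of tips.

We prove two main statements. First, for all parameters there are positive constants $K_1,K_2$ with

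$$K_1/b\le s(b)\le K_2/b\qquad (b\ge1). \tag{2}$$

Second, there is an $m_0>0$, depending only on $x_\pm$ and $q_\pm$, such that for $g,\epsilon\le m_0$

$$g\,b\,s(b)\to A,\qquad \frac{\ln M(t)}{\ln t}\to D\quad\text{almost surely}. \tag{3}$$

The constants $A$ and $D$ are independent of $g$ and are computed below. If $x_+=1$, Eq. (3) holds for every $g$ whenever $\epsilon\ln(1/x_-)\le\pi/2$. Throughout, $K$ denotes a finite constant that may change from line to line.

*Closure —* Every spine carries exactly one tip, so its birth times form a Poisson process of rate $g$, whatever is removed. The history of the tree is a function of these processes, the bare lifetimes, and the coins tossed at collisions.

Fix a branch point $i$. The random data fall into four independent groups:

- the bare lifetime of $i$;
- the data of its weaker side;
- the data of the points born after $i$ on its own spine, which make up its stronger side;
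- everything else.

While $i$ is present, no collision reaches across it. The last three groups thus evolve independently, each with $i$ held in place. The point reaches age $b$ exactly when none of the four groups has removed it, which is an intersection of four independent events. Conditioning on it leaves the groups independent and gives each side a law depending only on $b$. Hence the ages along a spine form a Markov chain, and given these ages the weaker sides hanging from the spine are independent.

Let $S_\sigma(a)$ be the probability that side $\sigma$ has not removed its root by age $a$. Given this event, let $R_\sigma(a,b)$ be the density of points of age $b$ on its spine. It vanishes for $b>x_\sigma a$, and at $b=x_\sigma a$ we take the value just before the collision. We have $R_\sigma(a,0)=g$ and $R_0(t_0+b,b)=g\,s(t_0,b)$. Since $S_\sigma R_\sigma\le g$ and $S_\sigma\ge e^{-ga}$, the densities are locally bounded. By the Markov property, two points of ages $b'>b$ have joint density $R_\sigma(a,b')R_+(b',b)$.

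The quantity $b-x_\sigma a$ grows at speed $1-x_\sigma$. The collision rate $J_\sigma$ of the root, and two rates built from it, are therefore

$$J_\sigma(a)=(1-x_\sigma)R_\sigma(a,x_\sigma a),\qquad \beta=\beta_0+q_-J_-+q_+J_+,\qquad \mu(b)=\frac{p_+}{x_+}J_+(b/x_+). \tag{4}$$

At fixed $a-b$, the joint density $S_\sigma R_\sigma$ decreases in three ways.

1. The point of age $b$ is removed spontaneously or by a daughter, at rate $\beta(b)$.
2. It is removed by a parent of age $b'$ on the spine. Integrating the two-point density against $p_+(1-x_+)\delta(b-x_+b')$ gives the loss $S_\sigma\mu(b)R_\sigma(a,b/x_+)$.
3. An older point removes the root, giving the loss $S_\sigma q_\sigma J_\sigma(a)R_+(x_\sigma a,b)$.

Using $S_\sigma'=-q_\sigma J_\sigma S_\sigma$, we obtain for $b<x_\sigma a$ the exact closed equation

$$(\partial_a+\partial_b)R_\sigma(a,b)=-\beta(b)R_\sigma(a,b)-\mu(b)R_\sigma(a,b/x_+)+q_\sigma J_\sigma(a)\big[R_\sigma(a,b)-R_+(x_\sigma a,b)\big]. \tag{5}$$

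It is understood in integrated form along the lines of constant $a-b$. Every nonzero term on the right involves root ages at most $a$. By Gronwall's inequality, the locally bounded solution is unique.

*Survival Probability —* On the trunk $q_0=0$ and $R_0\le g$. The functions $s(t_0,\cdot)$ are therefore locally Lipschitz uniformly in $t_0$, and their averages have limit points. Averaging Eq. (5) gives

$$s'(b)=-\beta(b)s(b)-\mu(b)s(b/x_+),\qquad s(0)=1. \tag{6}$$

If $x_+=1$, then $J_+=0$ and $R_\sigma(a,b)=gs(b)$ solves Eq. (5). We recover the equation of Ref. [4]. For $u=gbs$ as a function of $\tau=\ln b>0$, it reads

$$\partial_\tau u=u(\tau)\,[\epsilon-\kappa u(\tau-L)],\qquad L=\ln(1/x_-). \tag{7}$$

This is Wright's delay equation [8]. The function $u$ can rise only while $u(\tau-L)<\epsilon/\kappa$, and $\ln u$ rises at rate at most $\epsilon$, so $u$ is bounded. Then $\ln u$ falls at a bounded rate, and only while $u(\tau-L)>\epsilon/\kappa$, so $u$ is bounded away from zero. This proves Eq. (2) in this case. The theorem of van den Berg and Jaquette [9] states that every positive solution of Eq. (7) tends to $\epsilon/\kappa$ if $\epsilon L\le\pi/2$.

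Now let $x_+<1$. A spine has at most one point with age in $(x_+b,b]$, and $s$ is decreasing. Hence $g(1-x_+)b\,s(b)\le1$, which is the upper bound in Eq. (2). For the lower bound we must show that collisions cannot overshoot and empty the large scales.

We first show that

$$\int_a^{2a}J_\pm(a')\,da'\le K\qquad\text{for all }a. \tag{8}$$

Choose $\delta>0$ with $1-(1-x_\sigma)(1+\delta)^2>x_+x_\sigma$, and put $a_j=(1+\delta)^ja_0$. By local boundedness we may assume $x_+x_\sigma a_0\ge1$. A point born a time $d$ after the root can collide with it only at root age $d/(1-x_\sigma)$. If this lies in $(a_0,a_2]$, then at root age $a_0$ the point has age in $(x_+x_\sigma a_0,\,x_\sigma a_0)$. The spine contains at most one such point.

Let $E$ be the event that at age $a_0$ the root is present, together with a point due to collide during $[a_1,a_2]$. Then $\int_{a_1}^{a_2}S_\sigma J_\sigma\le P(E)$. Given $E$, the bare lifetime of that point ends before $a_1$ with probability at least $w=1-(1+\delta)^{-\nu}$. In that case no collision with the root occurs in $(a_0,a_2]$, so $S_\sigma(a_2)\ge wP(E)$. As $S_\sigma$ decreases, $\int_{a_1}^{a_2}J_\sigma\le1/w$, and Eq. (8) follows.

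Next we introduce the increasing solution of the equation adjoint to Eq. (6),

$$Z'(b)=\beta(b)Z(b)+p_+J_+(b)Z(x_+b),\qquad Z(0)=1. \tag{9}$$

Differentiation verifies the conservation law

$$Z(b)s(b)+\int_{x_+b}^bZ(b')\mu(b')s(b'/x_+)\,db'=1. \tag{10}$$

By monotonicity and Eq. (8), the integral is at most $KZ(b)s(b)$. Thus $s\ge1/(KZ)$, and it remains to prove $Z(b)\le Kb$.

Put $y_\sigma(a)=\int Z(b)R_\sigma(a,b)\,db$. Multiply Eq. (5) by $Z(b)$ and integrate over $b$. The terms containing $\beta$ and $\mu$ cancel against $Z'$, leaving the sum rule

$$y_\sigma'=g-J_\sigma B_\sigma,\qquad B_\sigma(a)=Z(x_\sigma a)+q_\sigma\big[y_+(x_\sigma a)-y_\sigma(a)\big]. \tag{11}$$

The function $\Psi=Z+y_+$ then satisfies

$$\Psi'(a)=g+(\beta_0+q_-J_-)Z(a)+q_+J_+(a)\int_{x_+a}^a\Psi'(a')\,da'.$$

This Volterra equation has a positive source and a nonnegative kernel, so $\Psi$ increases.

By the Markov property, $y_\sigma(a)$ is the mean of $\Psi$ at the age of the daughter, counted as zero if there is none. Hence $y_\sigma(a)\le\Psi(x_\sigma a)$, and

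$$B_\sigma=p_\sigma Z(x_\sigma a)+q_\sigma[\Psi(x_\sigma a)-y_\sigma(a)]\ge0.$$

Equation (11) now gives $0\le y_\sigma\le ga$ and

$$\int_0^aJ_\sigma B_\sigma\,da'\le ga,\qquad B_\sigma(a)\ge Z(x_\sigma a)-ga. \tag{12}$$

From Eq. (9), $Z'/Z\le\beta_0+J_-+J_+$, so Eq. (8) gives $Z(2a)\le KZ(a)$. Suppose that $Z(a)\ge Hga$ for some $a\ge1$ and a large number $H$. Then $B_\sigma\ge(H/K-2)ga$ on $[a,2a]$, and Eq. (12) gives $\int_a^{2a}J_\sigma\le2/(H/K-2)$. For $H$ large enough,

$$\frac{Z(2a)}{Z(a)}\le2^\nu\exp\frac{4}{H/K-2}<2.$$

The sequence $Z(2^j)/2^j$ therefore decreases whenever it exceeds $Hg$, and otherwise grows by at most a fixed factor. It is bounded, which completes the proof of Eq. (2).

*Approach to the Fixed Point —* We continue with $x_+<1$. In this section $K$ depends only on $x_\pm$ and $q_\pm$. We seek the solution of Eq. (5) in the form

$$R_\sigma(a,b)=\frac{u(b)}{b}\,[1+f_\sigma(a,b)]\qquad(b\le x_\sigma a),$$

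with $f_\sigma=0$ for $b>x_\sigma a$. Define the dimensionless removal rates

$$\gamma_\pm(b)=q_\pm c_\pm\,u(x_\pm b)\,[1+f_\pm(b,x_\pm b)],\qquad \gamma_p(b)=p_+(1-x_+)\,u(b/x_+)\,[1+f_+(b/x_+,b)]. \tag{13}$$

Put $\gamma_0=0$ and $\Gamma=\gamma_-+\gamma_++\gamma_p$. Substitution shows that Eq. (5) holds if

$$bu'/u=1-b\beta_0-\Gamma,\qquad u\sim gb\quad(b\to0), \tag{14}$$

and

$$\begin{aligned}f_\sigma(a,b)=\int_0^bdb'\Big\{&\frac{\gamma_p(b')}{b'}\big[I+f_\sigma(a',b')-f_\sigma(a',b'/x_+)\big]\\ &+\frac{\gamma_\sigma(a')}{a'}\big[I+f_\sigma(a',b')-f_+(x_\sigma a',b')\big]\Big\}.\end{aligned} \tag{15}$$

Here $d=a-b$ and $a'=d+b'$, while $I$ equals one if $b'>x_+x_\sigma a'$ and zero otherwise.

Use the norm $\|f\|=\sup|f_\sigma(a,b)|\sqrt{d/b}$. We have $1/a'\le1/b'$ and $I\le K\sqrt{b'/d}$. Both $|f_\sigma(a',b')|$ and $|f_+(x_\sigma a',b')|$ are at most $K\|f\|\sqrt{b'/d}$. For the second of these we use $x_\sigma a'-b'\ge x_\sigma(1-x_+)d$ on its support. The remaining term contributes at most $\|\gamma\|_\infty\|f\|\,x_+^{-1/2}$ times

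$$\int_0^{\min(b,\,d/c_+)}\frac{db'}{\sqrt{b'(d-c_+b')}}\le\pi\sqrt{b/d}.$$

Thus Eq. (15) has the form

$$f=V_\gamma+T_\gamma f,\qquad \|V_\gamma\|+\|T_\gamma\|\le K\|\gamma\|_\infty, \tag{16}$$

with $V_\gamma$ and the operator $T_\gamma$ both linear in $\gamma$. For small $\gamma$, its Neumann series gives a unique solution of finite norm, Lipschitz in $\gamma$.

Equation (14) contains the marginal direction of the flow, so we integrate it exactly. Let $u_0=gb\min(1,b^{-\nu})$. For $i=-,+,p$, let $k_i^0(b)$ be the value of $\gamma_i/u$ obtained from Eq. (13) with $u=u_0$ and $f=0$. Since $0\le bu_0'/u_0\le1$ and $\kappa>0$, the sum of the $k_i^0$ lies between two positive constants. Write $\gamma_i=k_i^0\xi_iu$ and $k=\sum_ik_i^0\xi_i$. Then Eq. (14) is equivalent to

$$u(b)=\frac{u_0(b)}{1+\int_0^bk(b')u_0(b')\,db'/b'}, \tag{17}$$

and Eq. (13) holds if

$$\xi_\pm(b)=[1+f_\pm(b,x_\pm b)]\,e^{\int_{x_\pm b}^b\Gamma\,db'/b'},\qquad \xi_p(b)=[1+f_+(b/x_+,b)]\,e^{-\int_b^{b/x_+}\Gamma\,db'/b'}. \tag{18}$$

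Consider the space of measurable functions $\xi_i:(0,\infty)\to[\frac12,2]$ that have limits at infinity. It is complete in the supremum norm. Given $\xi$, compute $u$ from Eq. (17), then $\gamma$, then $f$ from Eq. (16), and finally a new $\tilde\xi$ from the right side of Eq. (18).

Let $m=\max(g,\epsilon)$. Equation (17) gives $u\le\max(g,\epsilon/\inf k)\le Km$. Under a variation of $\xi$ it gives $|\delta\ln u|\le2\|\delta\xi\|_\infty$. Hence $\gamma$ and $f$ have norms at most $Km$, and their variations have norms at most $Km\|\delta\xi\|_\infty$. It follows that

$$\|\tilde\xi-1\|_\infty\le Km,\qquad \|\delta\tilde\xi\|_\infty\le Km\,\|\delta\xi\|_\infty.$$

We also need $\tilde\xi$ to have limits at infinity. Since $k(b)$ tends to a positive limit, Eq. (17) gives $u\to A=\epsilon/k(\infty)$. The $\gamma_i$ therefore tend to constants with sum $\epsilon$. The function $f(\Lambda a,\Lambda b)$ solves Eq. (15) with rates $\gamma_i(\Lambda\,\cdot)$. Apply dominated convergence to each term of the Neumann series. As $\Lambda\to\infty$, this function tends pointwise to the solution with constant rates, which depends only on $b/a$. So $\tilde\xi$ has limits.

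For $m\le m_0$ the map is thus a contraction of the space into itself. Its fixed point gives locally bounded solutions $R_\pm$ of Eq. (5), which by uniqueness are the true densities.

For the trunk, define $f_0$ from the true $R_0$. It solves Eq. (15), and it is $O(b)$ on each bounded range of $a$ because $\gamma_p=O(b)$. Its norm on that range is finite, so it too equals the Neumann series. We conclude that

$$|f_\sigma(a,b)|\le Km\sqrt{\frac{b}{a-b}},\qquad bR_\sigma(a,b)\to U_\sigma(r)\quad(a\to\infty,\ b/a=r), \tag{19}$$

with $U_\sigma(0+)=A$. In particular $gs(t_0,b)\to u(b)/b$ as $t_0\to\infty$. This proves the first half of Eq. (3).

*Scaling Solution —* From now on $\gamma_i$ denotes the limiting rate, and $\lambda_\pm=U_\pm(x_\pm)=O(\epsilon)$. Equations (13)–(15) become

$$\gamma_\pm=q_\pm c_\pm\lambda_\pm,\qquad \gamma_p=p_+(1-x_+)\lambda_+,\qquad \gamma_-+\gamma_++\gamma_p=\epsilon, \tag{20}$$

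$$r(1-r)U_\sigma'(r)=\gamma_p\big[U_\sigma(r)-U_\sigma(r/x_+)\big]+\gamma_\sigma r\big[U_\sigma(r)-U_+(r/x_\sigma)\big],$$

with $U_\sigma=0$ for $r>x_\sigma$.

The second equation is linear. For $z>0$, let $\hat U_\pm(z)=\int_0^{x_\pm}U_\pm(r)r^{z-1}dr$ and $P(z)=z+\gamma_p(1-x_+^z)$. Multiplying by $r^{z-1}$ and integrating by parts gives

$$P(z)\hat U_\sigma(z)=(1-x_\sigma)\lambda_\sigma x_\sigma^z+(z+1-\gamma_\sigma)\hat U_\sigma(z+1)+\gamma_\sigma x_\sigma^{z+1}\hat U_+(z+1).$$

Iterating this recursion, we find

$$\hat U_+(z)=(1-x_+)\lambda_+\sum_{n=0}^\infty\frac{x_+^{z+n}}{P(z+n)}\prod_{j=1}^n\frac{z+j-\gamma_+(1-x_+^{z+j})}{P(z+j-1)}, \tag{21}$$

$$\hat U_-(z)=\sum_{n=0}^\infty\frac{x_-^{z+n}\big[(1-x_-)\lambda_-+\gamma_-x_-\hat U_+(z+n+1)\big]}{P(z+n)}\prod_{j=1}^n\frac{z+j-\gamma_-}{P(z+j-1)}. \tag{22}$$

The remainders vanish because the products lie in $[0,(z+n)/z]$, while $\hat U_\sigma(z+n)=O(x_\sigma^n/n)$. Finally,

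$$A=\lim_{z\to0}z\hat U_+(z)=\lim_{z\to0}z\hat U_-(z). \tag{23}$$

These relations determine the fixed point. After multiplication by $z$, the series converge uniformly for small complex $z$ and $\lambda_\pm$, since the products grow at most polynomially in $n$. Thus $z\hat U_\sigma(z)$ is analytic near the origin, and equals $\lambda_\sigma x_\sigma^z$ to first order in $\lambda_\pm$. To that order, Eqs. (20) and (23) read $\lambda_-=\lambda_+=\epsilon/\kappa$. By the implicit function theorem they have a unique small solution, which is analytic in $\epsilon$ and independent of $g$.

For the symmetric rule $x_\pm=x$, $q_\pm=q$, $p=1-q$, we have $R_-=R_+$, and nothing is left to solve:

$$\lambda_\pm=\lambda=\frac{\epsilon x}{(1-x)(2q+px)},\qquad \gamma_\pm=\frac{\epsilon q}{2q+px},\qquad \gamma_p=\frac{\epsilon px}{2q+px}. \tag{24}$$

The rate $\gamma_p$ also governs the earliest branch points. Once $b>t_0/c_+$, a point born on the trunk at time $t_0$ can have no parent old enough to collide with it. Equation (5) then gives $\partial_b\ln s(t_0,b)=-\beta(b)$, and $b\beta(b)\to1-\gamma_p$. As $t_0\to\infty$ at fixed $b/t_0\ge1/c_+$, we obtain

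$$g\,s(t_0,b)\sim U_0(x_+)\,(t_0/c_+)^{-\gamma_p}\,b^{-(1-\gamma_p)}. \tag{25}$$

Reference [4] proposed such a form, with two undetermined exponents summing to one. Equation (25) derives it and fixes both exponents.

*Fractal Dimension —* The following argument applies when $x_+<1$ and $m\le m_0$, with $m_0$ small enough that $|f_0(t,b)|\le\frac12$ for $b\le t/2$. It also applies when $x_+=1$ and $\epsilon L\le\pi/2$, in which case $f=0$ and $U_\sigma=A=\epsilon/\kappa$.

Let $N_-(a)$ be the number of tips on the weaker side of a surviving point of age $a$, and let $n(a)$ be its mean. Each spine has one tip, so

$$n(a)=1+\int R_-(a,b)\,n(b)\,db,\qquad \langle N(t)\rangle=1+\int R_0(t,b)\,n(b)\,db.$$

We will show that the dimension is the unique root of

$$\hat U_-(D-1)=1. \tag{26}$$

This is the Malthusian equation of a branching process [10], with the logarithm of the age playing the role of time. The root is unique because $\hat U_-$ decreases from infinity to zero. Since $bR_-\le K$, dominated convergence gives

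$$h_z(a)\equiv\int R_-(a,b)(b/a)^z\,db\to\hat U_-(z)\qquad(z>0).$$

Take first $z>D-1$, so that $h_z$ eventually stays below a constant less than one. Only ages $b\le x_-a$ enter the recursion for $n(a)$. Induction over ranges of $a$ growing by the factor $1/x_-$ gives $n(a)\le K\max(1,a)^z$. By Eq. (19), $\langle M(t)\rangle\le Kt^{1+z}$ for $t\ge1$. Markov's inequality and the Borel–Cantelli lemma along $t=2^j$ then give $\limsup\ln M/\ln t\le1+z$ almost surely.

Now take $0<z<D-1$, and choose $a_0$ so that $h_z(a)\ge1$ for $a\ge a_0$. Assign a weight $X$ to each point. A point of age $a<a_0$ has $X=a^z$. An older point has $X=h_z(a)^{-1}\sum_iX_i$, summed over the spine of its weaker side. By induction, $\langle X\rangle=a^z$ and $X\le a_0^zN_-(a)$.

Let $v(a)=\langle X^2\rangle$. The Markov property gives, for $a\ge a_0$,

$$h_z(a)^2v(a)=\int R_-(a,b)v(b)\,db+2\iint R_-(a,b)R_+(b,b')\,(bb')^z\,db'\,db.$$

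The double integral is at most $Ka^{2z}$. If $v(b)\le Hb^{2z}$ for $b\le x_-a$, then $v(a)\le(Hx_-^z+K)a^{2z}$. Since $x_-^z<1$, induction gives $v(a)\le Ha^{2z}$ for a suitable $H$.

Fix $0<\delta<1$, and let $Y(t)=\sum_iX_i/b_i^z$, summed over trunk points with ages $b_i$ in $[t^{1-\delta},t/2]$. For large $t$ its mean is at least a positive multiple of $\ln t$. Its variance is

$$\int R_0(t,b)\frac{v(b)}{b^{2z}}\,db+2\iint_{b'<b}R_0(t,b)\big[R_+(b,b')-R_0(t,b')\big]\,db'\,db,$$

with all ages restricted to that range. By Eq. (19), the bracket is at most $K/\sqrt{bb'}$ in absolute value. The variance is thus $O(\ln t)$, and Chebyshev's inequality gives $P(Y<1)=O(1/\ln t)$.

When $Y(t)\ge1$ we have $N(t)\ge a_0^{-z}t^{(1-\delta)z}$. By Markov's inequality, $Y\ge1$ holds for at least half the times in $[t/2,t]$, except with probability $O(1/\ln t)$. In that case $M(t)\ge t^{1+(1-\delta)z}/K$. The exceptional probabilities are summable along $t_j=e^{j^2}$. Since $M$ increases and $\ln t_{j+1}/\ln t_j\to1$, we get $\liminf\ln M/\ln t\ge1+(1-\delta)z$ almost surely. Letting $\delta\to0$, and $z\to D-1$ from both sides, completes the proof of Eq. (3).

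Writing Eq. (26) as $z=z\hat U_-(z)$ and applying the implicit function theorem again, we see that $D$ is analytic at $\epsilon=0$. The $1-\nu$ expansion therefore converges for small $1-\nu$. It begins

$$D=1+\frac{1-\nu}{\kappa}+O\big((1-\nu)^2\big). \tag{27}$$

All higher orders follow from Eqs. (20)–(23). For the symmetric rule, with $\lambda$ and $\gamma_i$ from Eq. (24),

$$D=1+\lambda-\lambda\Big[(\lambda+\gamma_p)\ln\frac1x+(\gamma_++\gamma_p)\ln(1+x)\Big]+O(\epsilon^3).$$

*Comparison to Earlier Models —* In the model of Ref. [4], $\hat U_-(z)=Ax^z/z$ with $A=(1-\nu)x/(1-x)$. Equation (26) becomes $D-1=Ax^{D-1}$. In terms of the Lambert function $W$, defined by $W(y)e^{W(y)}=y$,

$$D=1+\frac{W(AL)}{L},\qquad L=\ln\frac1x. \tag{28}$$

This holds almost surely, for every $g$ and all $(1-\nu)L\le\pi/2$. That range reaches the threshold at which Ref. [4] found the fixed point to lose stability.

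The mass recursion of Ref. [4] leads instead to $D(D-1)=Ax^{D-1}$. It omits the side branches that are still growing when their parent is removed, including the one that causes the removal. The first-order dimension quoted there is correct. At second order the recursion gives $-(1+L)A^2$, while the exact term is $-LA^2$.

The BGM gives $D=1+(1-\nu)$ to first order [5]. Equation (27) agrees with it precisely when $\kappa=1$, and Eq. (1) shows how each type of collision shifts the coefficient. In particular, parents alone suffice for criticality. With $q_\pm=0$ and $x_+<1$, no daughter ever removes a parent, yet Eq. (2) holds and $\kappa=1-x_+$. By Eq. (25), a nonzero $\gamma_p$ distinguishes parent interaction from daughter interaction, although both give the same stationary $1/t$ law.

*Conclusion —* Branch competition remains exactly solvable when parents act on their daughters. The $1/t$ law holds up to constants at every coupling. At weak coupling the flow converges, and the dimension of a typical cluster is given by a convergent expansion, known to all orders. We have not proved convergence for $x_+<1$ at large $g$ or $1-\nu$. Some restriction is expected, since the original model already has a log-periodic phase, and its boundary in the presence of parents remains to be found. These results concern the branching model and do not establish the $4-\eta$ expansion for the DBM itself.

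---

[1] T. A. Witten and L. M. Sander, Phys. Rev. Lett. **47**, 1400 (1981).

[2] L. Niemeyer, L. Pietronero, and H. J. Wiesmann, Phys. Rev. Lett. **52**, 1033 (1984).

[3] M. B. Hastings, *Growth Exponents with 3.99 Walkers*, cond-mat/0104344.

[4] M. B. Hastings, *Competition of Branches*, cond-mat/0105440.

[5] T. C. Halsey and M. Leibig, Phys. Rev. A **46**, 7793 (1992); T. C. Halsey, *Branched Growth with $\eta\approx4$ Walkers*, cond-mat/0105047.

[6] A. Faggionato, F. Martinelli, C. Roberto, and C. Toninelli, *Universality in one-dimensional hierarchical coalescence processes*, arXiv:1007.0109.

[7] G. Menon and R. Srinivasan, *Kinetic theory and Lax equations for shock clustering and Burgers turbulence*, arXiv:0909.4036; D. C. Kaspar and F. Rezakhanlou, *Scalar conservation laws with monotone pure-jump Markov initial conditions*, arXiv:1502.04795.

[8] E. M. Wright, J. Reine Angew. Math. **194**, 66 (1955).

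[9] J. B. van den Berg and J. Jaquette, *A proof of Wright's conjecture*, J. Differential Equations **264**, 7412 (2018). Their computer-assisted theorem is used here only for $x_+=1$.

[10] P. Jagers, *Branching Processes with Biological Applications* (Wiley, 1975).
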